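\documentclass[amsmath,amssymb,10pt,prd,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title{Multiplicity of Equatorial Periodic Orbits and Uniqueness of Gravitational Wave Signatures for Weyl Geometric Gravity Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weyl geometric gravity, a conformally invariant theory quadratic in the Weyl scalar, has an exact static black hole whose departure from the Schwarzschild metric is set by two constants, $\alpha$ and $c_3$. A recent numerical survey found that its periodic orbits follow the Schwarzschild pattern with displaced thresholds, and that its waveforms depend visibly on both constants. We determine analytically how far this pattern extends, and whether the waveforms can be imitated. For $\alpha>0$, with $\alpha\le1$ or $c_3\le0$, we prove that a zoom--whirl label fixes at most one orbit of angular momentum $L$ whenever $(4-\alpha^2)L^2\le48M^2$. For attractive corrections this covers the whole range up to the marginally bound orbit. The pattern breaks down just beyond it. An arbitrarily small attractive correction creates a threshold $L_*$ above which, on any fixed bounded range of $L$, the rational parameter $q(E)$ has exactly one maximum and one minimum. Every label $q>0$ is then carried, at a suitable $L$, by exactly three orbits of a single potential well. The shift $L_*-4M$ scales as $c_3^{1/6}$ or $(1-\alpha)^{1/4}$, and its leading coefficient is obtained. Finally, we prove that the quadrupole kludge waveform of one noncircular orbit, seen at unknown distance and inclination, determines $M$, $\alpha$, $c_3$, $E$ and $L$. No Schwarzschild source reproduces it.
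\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

General relativity describes gravitation by a Riemannian geometry, in which parallel transport preserves lengths. Weyl gave up this requirement in 1918, and introduced a vector field that measures the nonmetricity of space-time \cite{Weyl}. The simplest conformally invariant action of his geometry is quadratic in the curvature scalar. Its linearization by an auxiliary scalar field \cite{Ghilencea} leads to the theory now called Weyl geometric gravity (WGG).

An exact black hole of this theory was found in \cite{Yang}, and applied to galactic dynamics in \cite{Burikham}. Its metric has the form known from fourth order conformal gravity \cite{Riegert,MK}, and it contains the mass $M$ and two constants $\alpha$ and $c_3$. The Schwarzschild case is $\alpha=1$, $c_3=0$. Solar System tests were considered in \cite{Khodadi}, where the bound $|1-\alpha|\lesssim10^{-10}$ was reported. Effects that survive for very small deformations are therefore of particular interest. The timelike geodesics of such metrics can be written in terms of hyperelliptic functions \cite{HL,Hoseini}, but these formulas do not say how many closed orbits of a given type exist.

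Levin and Perez-Giz \cite{LPG} classified closed orbits by a rational number $q=w+v/z$, built from the numbers of zooms, whirls and vertices. In the Schwarzschild geometry $q$ increases with the energy $E$ at fixed angular momentum $L$, so each label occurs at most once in the resulting periodic table \cite{LPG,Levin}. Tables of this kind have been computed for many metrics, including Schwarzschild--anti-de Sitter \cite{Gong}. Repeated labels have been found numerically for dyonic black holes with several potential wells \cite{Dyonic1,Dyonic2} and, at fixed eccentricity, for a hairy Bardeen black hole \cite{Bardeen}.

The work closest to ours is that of Gogoi, Chaudhary and Harko \cite{GCH}. They constructed periodic orbits of the WGG black hole for sample parameters, with $L$ between its values on the innermost stable circular orbit (ISCO) and on the marginally bound orbit (MBO). They found the Schwarzschild pattern with shifted thresholds. From kludge waveforms \cite{Babak} compared at equal mass, they concluded that $\alpha$ and $c_3$ leave a distinct imprint on extreme mass-ratio inspirals. The number of orbits per label was not determined, and imitation of the signal by a different mass and orbit was not excluded.

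Our goal is to address these two points by proofs. Theorem~\ref{T1} establishes uniqueness under an explicit bound on $L$, for deformations of any size. Theorem~\ref{T2} shows that the bound is sharp in the Schwarzschild limit, and gives the exact count beyond it for small deformations. Threefold degeneracy occurs there for metric parameters arbitrarily close to the Schwarzschild values, and with a single well. Theorem~\ref{T3} shows that one waveform determines all the parameters. The counting problem belongs to the theory of period functions \cite{Schaaf,Chicone,CJ}, and related results for Newtonian apsidal angles were obtained in \cite{Castelli,Rojas}. No numerical computation is used below.

The paper has the following structure. Section~\ref{S2} recalls the black hole solution. The periodic orbits are counted in Section~\ref{S3}, and their radiation is analyzed in Section~\ref{S4}. The results and their limitations are discussed in Section~\ref{S5}.

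\section{The Black Hole of Weyl Geometric Gravity}\label{S2}

In this Section we collect the few facts about the theory that are needed later.

\subsection{Weyl geometry and the gravitational action}

The Weyl connection obeys $\tilde\nabla_\lambda g_{\mu\nu}=-\alpha_W\omega_\lambda g_{\mu\nu}$, with $\omega_\mu$ the Weyl vector and $\alpha_W$ its coupling. In terms of the Weyl scalar $\tilde R$ and the strength $F_{\mu\nu}$ of $\omega_\mu$, the action is \cite{Ghilencea}
\begin{equation}
\mathcal S=\int\Big(\frac{\tilde R^2}{4!\,\xi^2}-\frac14F_{\mu\nu}F^{\mu\nu}\Big)\sqrt{-g}\,d^4x .
\end{equation}
The substitution $\tilde R^2\to-2\Phi\tilde R-\Phi^2$ makes it linear in the curvature.

\subsection{The exact vacuum solution}

The solution of \cite{Yang,Burikham} has $\Phi\propto(r+C_2)^{-2}$, $\omega_\mu=\alpha_W^{-1}\partial_\mu\ln\Phi$ and, in the notation of \cite{GCH},
\begin{equation}\label{metric}
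ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
f=\alpha-\frac{2M}{r}+\gamma r+kr^2,\qquad
\gamma=\frac{1-\alpha^2}{6M},\quad k=\frac{c_3}{4M^2}.
\end{equation}
We take $M>0$, and consider the parameter ranges
\begin{equation}
\mathcal P=\{\alpha>0:\ \alpha\le1\ \text{or}\ c_3\le0\},\qquad
\mathcal C=\{0<\alpha\le1,\ c_3\ge0\}\setminus\{(1,0)\}.
\end{equation}
In $\mathcal C\subset\mathcal P$ the corrections are attractive. The examples $\alpha=0.98,\,0.99,\,1$ with $c_3=10^{-4}$ of \cite{GCH} belong to $\mathcal C$.

As in \cite{GCH}, particles follow the Levi-Civita geodesics of (\ref{metric}). This is an assumption about the matter coupling. The metric $\Phi g_{\mu\nu}$ is of Schwarzschild--(anti-)de Sitter type \cite{Quiros}, so particles with masses proportional to $\sqrt\Phi$ would be described by the case $\alpha=1$.

\section{Bound and Periodic Orbits around the Weyl Geometric Black Hole}\label{S3}

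We set $M=1$ in the derivations of this Section. Equatorial timelike geodesics satisfy
\begin{equation}\label{first}
\dot t=\frac Ef,\qquad\dot\phi=\frac L{r^2},\qquad
\dot r^2=E^2-V_{\rm eff},\qquad V_{\rm eff}=f\Big(1+\frac{L^2}{r^2}\Big),
\end{equation}
with $E,L>0$. In the variable $x=2/(\alpha r)$ the orbit equation becomes
\begin{equation}\label{U}
\Big(\frac{dx}{d\phi}\Big)^2=\alpha\,[h-U(x)],\qquad
U=U_0+D,\qquad U_0=-x^3+x^2-\mu x,\qquad D=\frac\beta x+\frac\kappa{x^2},
\end{equation}
where
\begin{equation}\label{par}
\mu=\frac1{\alpha^2}\Big(\frac4{L^2}-\frac{1-\alpha^2}3\Big),\qquad
\beta=\frac{4(1-\alpha^2)}{3\alpha^4L^2},\qquad
\kappa=\frac{4c_3}{\alpha^5L^2},\qquad
h=\frac{4(E^2-\alpha)}{\alpha^3L^2}-\frac{c_3}{\alpha^3}.
\end{equation}

The coefficients of $x^3U'=-3x^5+2x^4-\mu x^3-\beta x-2\kappa$ can have four sign changes only if $\beta<0<\kappa$. By Descartes' rule, in $\mathcal P$ the potential has at most three positive critical points, counted with multiplicity. Also $U'<0$ at large $x$. Hence there is at most one local minimum $x_0$. If it exists, the only critical point to its right is a maximum $x_s$, and both are nondegenerate. We write $h_0=U(x_0)$ and $h_s=U(x_s)$. In $\mathcal C$ we have $U\to+\infty$ as $x\to0$, and the noncircular bound orbits fill the interval $h_0<h<h_s$, even if this includes energies $E>1$.

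Throughout, $L$ is assumed to admit a stable circular orbit. A bound orbit is either this circular orbit or an oscillation between two simple turning points $x_1<x_2$. Orbits are counted up to rotations and time translations.

\subsection{Marginally Bound Orbits and the Critical Angular Momentum}

The condition that controls uniqueness is
\begin{equation}\label{cond}
\mu\ge\tfrac14\quad\Longleftrightarrow\quad(4-\alpha^2)L^2\le48M^2 .
\end{equation}
We first show that in $\mathcal C$ it holds for all $L\le L_{\rm MBO}$. Here, as in \cite{GCH}, the MBO is the unstable circular orbit with $E=1$.

For that orbit (\ref{par}) gives $h_s\le3\alpha\beta/(1+\alpha)\le3\beta/2$. A timelike circular orbit needs
\[
2f-rf'=\frac{[(1+\alpha)r-6]\,[(1-\alpha)r+6]}{6r}>0 ,
\]
that is, $1/x_s>3\alpha/(1+\alpha)$. Since
\[
h_s=U(x_s)-x_sU'(x_s)=x_s^2(2x_s-1)+\frac{2\beta}{x_s}+\frac{3\kappa}{x_s^2},
\]
it follows that $x_s\le1/2$. Therefore $\frac12(\frac14-\mu)+2\beta+4\kappa=U(\frac12)\le h_s\le\frac32\beta$, which gives $\mu\ge1/4$. The claim follows because $\mu$ decreases with $L$.

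\subsection{The Rational Parameter and Uniqueness of Periodic Orbits}

The rational parameter is
\begin{equation}\label{T}
q=\frac{\Delta\phi}{2\pi}-1=\frac{T(h)}{2\pi\sqrt\alpha}-1,\qquad
T(h)=2\int_{x_1}^{x_2}\frac{dx}{\sqrt{h-U}} .
\end{equation}
A noncircular bound orbit is periodic when $q$ is rational, and we then call $q$ its label. The circular limit is $q_c=[\alpha U''(x_0)/2]^{-1/2}-1$.

\begin{theorem}\label{T1}
Let $(\alpha,c_3)\in\mathcal P$ and $(4-\alpha^2)L^2\le48M^2$. Then $\partial q/\partial E>0$ on all noncircular bound orbits. Each rational $q>q_c$ labels exactly one noncircular periodic orbit with angular momentum $L$, and no other label occurs.
\end{theorem}

\begin{proof}
Put $\sigma=x_1+x_2$, $p=x_1x_2$ and $d=(x_2-x_1)/2$. Then $h-U=(x-x_1)(x_2-x)G(x)$, where
\begin{equation}\label{G}
G=1-\sigma-x+\frac{b_1}x+\frac{b_2}{x^2},\qquad
b_1=\frac\beta p+\frac{\kappa\sigma}{p^2},\qquad b_2=\frac\kappa p ,
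\end{equation}
and $G>0$ on $[x_1,x_2]$. The relation $U(x_1)=U(x_2)$ reads
\begin{equation}\label{b1}
b_1=p-\big(\sigma-\tfrac12\big)^2-\big(\mu-\tfrac14\big).
\end{equation}
Let $\Pf$ denote the Hadamard finite part. For half-integer powers it is half of a loop integral around the end points, so it commutes with differentiation, substitution and integration by parts. Integrating $T'=-\Pf\int(h-U)^{-3/2}dx$ by parts once, we find
\begin{equation}\label{Tp}
T'(h)=\frac3{2d}\int_0^{\pi/2}\big[\Psi(x_+)-\Psi(x_-)\big]\cos\theta\,d\theta,\qquad
\Psi=-\frac{G'}{G^{5/2}},\qquad x_\pm=\frac\sigma2\pm d\cos\theta .
\end{equation}
A similar pairing of reflected points is used in \cite{Castelli}. We show that $\Psi(x_-)<\Psi(x_+)$.

Write $x_\pm=\ell e^{\pm\chi}$ with $\chi>0$, so that $\ell^2\ge p$ and $\sigma=2\ell\cosh\chi$. Define $\eta_1=b_1/\ell^2$, $\eta_2=b_2\sigma/\ell^4$ and $\nu=\eta_1+\eta_2$. Substitution in (\ref{G}) gives
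\begin{equation}\label{pair}
-G'(x_\mp)=1+e^{\pm2\chi}(\nu\pm\eta_2\tanh\chi),\qquad
G(x_\mp)=\ell\big[(1+\nu)e^{\pm\chi}+c\big],\qquad
c=\frac{1-2\sigma}\ell-\frac{\eta_2\ell}\sigma .
\end{equation}
If $\kappa\le0$, then $\eta_2\le0$. If $\kappa>0$, then $\beta\ge0$, so $b_1\ge b_2\sigma/\ell^2$ and $0<\eta_2\le\eta_1$.

\emph{Case $\nu\le0$.} Here $\eta_2\le0$, and (\ref{pair}) yields
\[
\Psi(x_-)\le\frac{1+\nu}{G(x_-)^{5/2}}\le\frac{1+\nu}{G(x_+)^{5/2}}\le\Psi(x_+).
\]
The middle inequality is strict unless $\nu=-1$, and then the first one is strict.

\emph{Case $\nu>0$.} Here $\eta_2\le\nu/2$. From (\ref{b1}) and $\mu\ge1/4$ we get $(\sigma-\frac12)^2\le\ell^2(1-\eta_1)$. Thus $\eta_1\le1$, $\nu\le2$, and
\[
c\le2\sqrt{1-\eta_1}+\tfrac12\max(-\eta_2,0)\le\sqrt{4-2\nu}.
\]
For $\eta_2\ge0$ the last step uses $\eta_1\ge\nu/2$. For $\eta_2<0$ it uses $2\sqrt{1-\eta_1}+(\eta_1-\nu)\le2\sqrt{1-\nu}$.

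Let $N=(1+\nu)/\sqrt{4-2\nu}$, or $N=3$ if $\nu=2$. We claim that
\begin{equation}\label{N}
N>\nu,\qquad N^{5/2}>\nu .
\end{equation}
The first inequality follows from $(1+\nu)^2\ge4\nu>\nu^2(4-2\nu)$. For the second, apply the arithmetic--geometric mean inequality to four copies of $10\nu/3$, five copies of $(4-2\nu)/3$, and $10/3$. It gives $(1+\nu)^{10}\ge(10/9)^5\nu^4(4-2\nu)^5$.

The function $\Lambda(a,y)=\ln[(1+ae^y)/(1+ae^{-y})]$ increases in both $a>0$ and $y>0$. The ratio $G'(x_-)/G'(x_+)$ is largest for $\eta_2=\nu/2$. Moreover $1\pm\frac12\tanh\chi=e^{\pm\chi'}/\cosh\chi'$, where $\tanh\chi'=\frac12\tanh\chi\le\tanh(\chi/2)$. Hence $-G'(x_+)>0$ and
\[
\frac{G'(x_-)}{G'(x_+)}\le e^{\Lambda(\nu,\,5\chi/2)},\qquad
\frac{G(x_-)}{G(x_+)}\ge e^{\Lambda(N,\chi)} .
\]
It remains to check that $\Lambda(\nu,\frac52\chi)<\frac52\Lambda(N,\chi)$.

If $N\ge1$, then $\partial_y\Lambda(N,y)=1+(N^2-1)/(1+N^2+2N\cosh y)$ is nonincreasing for $y\ge0$. So $\frac52\Lambda(N,\chi)\ge\Lambda(N,\frac52\chi)$. If $N<1$, consider $\Theta(y)=\frac52\ln(1+e^y)-\ln(1+e^{5y/2})$, which is even and decreases with $|y|$. Then
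\[
\tfrac52\Lambda(N,\chi)-\Lambda(N^{5/2},\tfrac52\chi)=\Theta(\ln N+\chi)-\Theta(\ln N-\chi)>0 .
\]
In both cases (\ref{N}) gives the required inequality, and so $T'>0$.

Finally, the family of bound orbits ends at a local maximum of $U$, where $T\to\infty$. Indeed $|U|\to\infty$ as $x\to0$ unless $\beta=\kappa=0$, and in that case $h_s\le0=U(0)$.
\end{proof}

The case $\nu\le0$ did not use (\ref{cond}). Thus $\partial q/\partial E>0$ for every $L$ when $\alpha\ge1$ and $c_3\le0$, which includes the familiar Schwarzschild case.

The restriction to $\mathcal P$ cannot be dropped. Take $\alpha$ slightly above $1$, $\mu=1/4$, and a much smaller $c_3>0$. Then $U$ has a second maximum, of height close to $-|\beta|^{1/2}$, which is lower than $h_s=O(\beta)$. On the orbits that pass over it $q$ diverges at both barrier energies, so all large labels are repeated.

\subsection{Nearly Circular Orbits and the Loss of Uniqueness}

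Beyond (\ref{cond}), repeated labels can be detected at finite deformation through the Taylor coefficients of $T$ at the circular orbit, as in \cite{CJ}. Put $x=x_0(1+y)$, $Y=\beta/x_0^3$ and $Z=\kappa/x_0^4$. Then $U-h_0=x_0^2y^2\mathcal G(y)$, with $\mathcal G=\sum_jG_j(-y)^j$ and
\begin{equation}
G_0=1-3x_0+Y+3Z,\qquad G_1=x_0+Y+4Z,\qquad G_j=Y+(j+3)Z\quad(j\ge2).
\end{equation}
By Lagrange inversion, $T^{(n)}(h_0)$ is a positive multiple of the coefficient of $y^{2n}$ in $\mathcal G^{-n-1/2}$. In particular $T'(h_0)$ has the sign of $5G_1^2-4G_0G_2$.

\begin{proposition}\label{P1}
If $\alpha=1$ and $0<c_3<(4/375)^2$, there is an $L$ for which all labels in an open interval of positive $q$ are carried by at least three periodic orbits.
\end{proposition}

\begin{proof}
Here $Y=0$ and $\kappa=c_3\mu$. The condition $U'(x_0)=0$ gives $\mu=x_0(2-3x_0-2Z)$, and so $Z=c_3(2-3x_0)/(x_0^3+2c_3)$. Also $5G_1^2-4G_0G_2=5F$, with $F=x_0^2+20x_0Z+4Z^2-4Z$. We parametrize the curve $F=0$ by $s=G_1/G_0$. With $Q=4+12s-15s^2$,
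\[
x_0=\frac{4s(1-s)}Q,\qquad Z=\frac{s^2}Q,\qquad
c_3=\frac{16s^5(1-s)^2}{(2+5s)Q^3},\qquad q_c=\frac{\sqrt Q}2-1 .
\]
By continuity, every $c_3$ in the stated range is attained for some $0<s<1/2$, and there $q_c>0$. On this curve $(G_2,G_3,G_4)=\frac14s^2G_0\,(5,6,7)$. The coefficient of $y^4$ in $(\mathcal G/G_0)^{-5/2}$ is then
\[
-\tfrac{35}8s^2+\tfrac{35}8\big(3s^3+\tfrac{25}{16}s^4\big)-\tfrac{1575}{64}s^4+\tfrac{1155}{128}s^4
=-\tfrac{35}8s^2(1-s)(1-2s)<0 .
\]
Hence $T(h_1)<T(h_0)$ for some $h_1>h_0$.

Now increase $x_0$ slightly at fixed $c_3$, which decreases $Z$. We have $F_{x_0}>0$, and $ZF_Z=4Z^2-x_0^2<0$ at our point. So $T'(h_0)$ becomes positive, while $T(h_1)<T(h_0)$ persists. The function $T$ then rises above $T(h_0)$, falls below it, and diverges at $h_s$.
\end{proof}

Since $(4/375)^2>10^{-4}$, this applies to the example $\alpha=1$, $c_3=10^{-4}$ of \cite{GCH}. The effect reaches the strong field region: the end point $s=1/2$ has $r=25M/2$, $L=25M/6$ and $q_c=1/4$.

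\subsection{Classification of Zoom--Whirl Orbits for Small Deformations}

For small deformations the count can be made exact. It is governed by the outer part of the orbit, where $U$ reduces to
\[
W(X)=-\mu X+\frac\beta X+\frac\kappa{X^2},\qquad\mu>0,\quad\beta,\kappa\ge0,\quad(\beta,\kappa)\ne(0,0).
\]
This function is convex and decreases from $+\infty$ to $-\infty$ on $X>0$. Let $X(s)$ be its inverse, and define
\begin{equation}\label{B}
B(h)=2\int_{-\infty}^h\frac{X''(s)\,ds}{\sqrt{h-s}}
=-\Pf\!\int_{-\infty}^h\frac{X'(s)\,ds}{(h-s)^{3/2}}
=\Pf\!\int_{X(h)}^\infty\frac{dX}{(h-W)^{3/2}} .
\end{equation}
It obeys the scaling law
\begin{equation}\label{scal}
B(\rho h;\mu,\rho^2\beta,\rho^3\kappa)=\rho^{-1/2}B(h;\mu,\beta,\kappa).
\end{equation}

\begin{theorem}\label{T2}
Fix $L_{\max}>4M$. For every $(\alpha,c_3)\in\mathcal C$ sufficiently close to $(1,0)$ there is an $L_*\in(4M,L_{\max})$ with the following properties.
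\begin{enumerate}
\item[(i)] For $L\le L_*$, $q(E)$ is strictly increasing. For $L_*<L\le L_{\max}$ it has exactly two critical points, a nondegenerate maximum $q_+$ followed by a nondegenerate minimum $q_-$. A label then occurs at most three times, and it occurs three times if and only if $\max(q_c,q_-)<q<q_+$.
\item[(ii)] As $(\alpha,c_3)\to(1,0)$ in $\mathcal C$,
\begin{equation}\label{Lstar}
\frac{L_*}M-4\sim\frac{16\sqrt2}{\max_hB\big(h;\frac14,\frac{1-\alpha}6,\frac{c_3}4\big)} .
\end{equation}
The right side is a constant times $(1-\alpha)^{1/4}$ for $c_3=0$. For $\alpha=1$ it equals
\begin{equation}\label{sixth}
9\sqrt{\frac2\pi}\;\frac{\Gamma(2/3)}{\Gamma(1/6)}\;c_3^{1/6}.
\end{equation}
\end{enumerate}
Moreover, for every rational $q>0$ there is an $L>4M$ such that, for all $(\alpha,c_3)\in\mathcal C$ close enough to $(1,0)$, exactly three periodic orbits with angular momentum $L$ have the label $q$.
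\end{theorem}

Since $L_*\to4M$, the number $48$ in Theorem~\ref{T1} cannot be increased. The proof of Theorem~\ref{T2} rests on the following property of $B$.

\begin{lemma}\label{L1}
The function $B$ is positive. It has exactly one critical point $h_m$, and $B''(h_m)<0$.
\end{lemma}

\begin{proof}
The function $X''$ is positive, integrable and tends to zero. So $B>0$, and $B\to0$ as $h\to+\infty$. Put $X_1=X(h)$, $y=X_1/X$, $a=\beta/(\mu X_1^2)$, $b=\kappa/(\mu X_1^3)$ and $n=a+b$. Then $h-W=\mu(X-X_1)J$, with $J=1+ny+by^2$, and
\[
B'=-\tfrac32\mu^{-5/2}X_1^{-3/2}\,\mathcal L[J^{-5/2}],\qquad
\mathcal L[F]=\Pf\!\int_0^1F\,y^{1/2}(1-y)^{-5/2}dy .
\]
Euler's beta integral gives $\mathcal L[1]=0$.

Suppose first that $n\le1/6$. Then $j=-XJ_X=ny+2by^2\le\frac12$, and $\frac72j^2<2j\le X^2JJ_{XX}$. So $J^{-5/2}$ is strictly concave in $X$. Two integrations by parts give
\[
B'=-2\mu^{-5/2}\int_{X_1}^\infty(J^{-5/2})_{XX}\,(X-X_1)^{-1/2}dX>0 .
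\]
This holds for all sufficiently negative $h$. Hence $B$ has a critical point, and $n>1/6$ at each of them.

Let a dot denote $-X_1\partial_{X_1}$ at fixed $y$, which is a positive multiple of $\partial_h$. Then $\dot J=3J-P$, with $P=3+ay$. At a critical point the dot derivative of $\mathcal L[J^{-5/2}]$ is therefore $\frac52\mathcal L[PJ^{-7/2}]$. Now $PJ^{-7/2}$ is a strictly convex function of $J^{-5/2}$ provided that
\[
\tfrac72\Big(P-J\frac{dP}{dJ}\Big)+J^2\frac{d^2P}{dJ^2}
=\tfrac72\Big(3-\frac a{J_y}+\frac{aby^2}{J_y}\Big)-\frac{2abJ^2}{J_y^3}>0 .
\]
We have $J_y\ge n\ge a$, $J^2\le(1+yJ_y)^2\le\frac73+\frac74y^2J_y^2$ and $ab\le n^2/4$. The displayed quantity is thus at least $7-14ab/(3J_y^3)\ge7-7/(6n)>0$.

At a critical point $\mathcal L$ annihilates both $1$ and $J^{-5/2}$. We may therefore subtract from $PJ^{-7/2}$ its tangent line, in the variable $J^{-5/2}$, at $y=1$. The difference is positive for $y<1$ and has a double zero at $y=1$, so the finite part becomes an ordinary positive integral. Hence $B''<0$ at every critical point, and there is only one.
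\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Theorem~\ref{T1} we need only treat $L_1\le L\le L_{\max}$, where $L_1^2=48/(4-\alpha^2)$. For small deformations we then have $\mu_0\le\mu\le1/4$ with a fixed $\mu_0>0$, and $h_s\ge U(\frac12)\ge0$. We measure the deformation by $\delta=\beta^{1/2}+\kappa^{1/3}$. Constants depend only on $\mu_0$.

\emph{Step 1: splitting of the integral.} On $0<x\le\mu_0/4$ we have $U'\le-\mu_0/2$. For small $\delta$, the inverse $x(s)$ of $U$ on this interval is defined for all $s\ge s_0=-\mu_0^2/8$, and $|x'|\le2/\mu_0$. For $s_0/2\le h<h_s$ write
\[
T=R+S,\qquad R=2\int_{x(s_0)}^{x_2}\frac{dx}{\sqrt{h-U}},\qquad
S=-2\int_{s_0}^h\frac{x'(s)\,ds}{\sqrt{h-s}} .
\]
The part $R$ stays away from $x=0$, and is analytic in $(h,\mu,\beta,\kappa)$, also at $\delta=0$. Near the nondegenerate barrier it has the usual form $R=-R_1\ln(h_s-h)+R_2$. Here $R_1$ and $R_2$ are analytic in all variables, and $R_1=\sqrt{2/|U''(x_s)|}$ at $h=h_s$. Thus, uniformly,
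\begin{equation}\label{R}
R^{(n)}=O\big((h_s-h)^{-n}\big)\quad(n\ge1),\qquad
R'\sim\frac{R_1}{h_s-h}\quad\text{as }h_s-h\to0 .
\end{equation}
The derivatives of $S$ are $S^{(n)}=-2\Pf\int x'(s)\,\partial_h^n(h-s)^{-1/2}ds$. Such integrals converge when $x'$ converges smoothly near the upper limit, and boundedly almost everywhere on the rest of the range. For $n\ge1$ this remains true if the lower limit tends to $-\infty$.

As $\delta\to0$, $x(s)$ tends for $s<0$ to the local inverse $x^{(0)}(s)$ of $U_0$, with all derivatives. For $s>0$ it tends to zero with all derivatives. Indeed, on compact sets of $s>0$ the quantities $x^jU^{(j)}$ and $1/(xU')$ are bounded, so every derivative of $x(s)$ is $O(x)$. Consequently, for $h>0$, $T$ converges with its derivatives to the Schwarzschild scattering integral
\begin{equation}\label{T0}
T_0=2\int_0^{x_2}\frac{dx}{\sqrt{h-U_0}}
=2\int_0^1\frac{dy}{\sqrt{(1-y)\,[\,1+y-x_2(1+y+y^2)-\mu/x_2\,]}} .
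\end{equation}
For $h\le0$ we let $T_0$ be the Schwarzschild value of $T$. Then $T\to T_0$ pointwise, including at $h=0$.

Suppose next that $\rho=|h|+\delta\to0$, and that $(\mu,h/\rho,\beta/\rho^2,\kappa/\rho^3)\to(\bar\mu,H,\bar\beta,\bar\kappa)$. The same reasoning applies to $x(\rho s)/\rho$, which tends to the function $X(s)$ of the limiting parameters. Hence
\begin{equation}\label{lim}
\rho^{\,n-1/2}S^{(n)}(h)\to-B^{(n-1)}(H;\bar\mu,\bar\beta,\bar\kappa),\qquad n\ge1 .
\end{equation}
If $\bar\beta=\bar\kappa=0$, then $H=\pm1$ and $X=\max(-s,0)/\bar\mu$. In this case the middle expression in (\ref{B}) gives $B=2/(\bar\mu\sqrt H)$ for $H>0$, and $B=0$ for $H<0$.

\emph{Step 2: the nature of the critical points.} Take any sequence with $\delta\to0$ and $T'(h)=0$. We pass to subsequences freely, so that all bounded quantities converge. Let $h\to\bar h$.

(a) The case $\bar h<0$ is impossible. Here $x_1$ stays away from zero, so $G'\to-1$ and $G''\to0$ uniformly. Then $\Psi'=G^{-7/2}(\frac52G'^2-GG'')>0$, and (\ref{Tp}) gives $T'>0$.

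(b) If $\bar h>0$, then $T''>0$ eventually. Indeed $R'=-S'$ is bounded, so $h$ stays away from $h_s$, and $T_0'(\bar h)=0$. The square bracket in (\ref{T0}) is strictly concave in $x_2$, so $d^2T_0/dx_2^2>0$. At a critical point this means $T_0''>0$.

In the remaining cases $\bar h=0$. Then $R'=-S'=O(\rho^{-1/2})$, and (\ref{R}) shows that $h_s-h\ge{\rm const}\cdot\rho^{1/2}$. Hence $R^{(n)}=O(\rho^{-n/2})$ within any distance $O(\rho)$ of $h$. There, for $n=2,3$, (\ref{lim}) holds with $T$ in place of $S$.

(c) If $(\bar\beta,\bar\kappa)\ne(0,0)$, then $\rho^{3/2}T''\to-B'$ and $\rho^{5/2}T'''\to-B''$, with $B$ as in Lemma~\ref{L1}.

(d) If $\bar\beta=\bar\kappa=0$ and $H=1$, then $\rho^{3/2}T''\to1/\bar\mu>0$.

(e) If $\bar\beta=\bar\kappa=0$ and $H=-1$, the limit vanishes. We show that $T''<0$ eventually. Let $\lambda=D(|h|)$, which is $o(|h|)$, and let $\Delta=x-x^{(0)}$. For $s_0\le s\le h$, the equation
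\[
U_0(x^{(0)}+\Delta)-U_0(x^{(0)})=-D(x^{(0)}+\Delta)
\]
can be solved by contraction on complex discs about $s$ of radius proportional to $|s|$, because $D(x^{(0)})=o(|x^{(0)}|)$ uniformly on them. This gives $\Delta=-(1+o(1))D(x^{(0)})/U_0'(x^{(0)})$. Therefore
\[
\frac{\Delta(|h|s)}\lambda\to\Delta_\infty(s)=\frac\vartheta{|s|}+\frac{(1-\vartheta)\bar\mu}{s^2},\qquad0\le\vartheta\le1 .
\]
By Cauchy's estimates the convergence is smooth near every $s\le-1$, and the first derivative is uniformly bounded on that range. Let $S_0$ be the integral $S$ formed with $x^{(0)}$, which is analytic through $h=0$. For $n=1,2$ we obtain
\[
(S-S_0)^{(n)}\sim-k_n\lambda|h|^{-n-1/2},\qquad
k_n=2\int_{-\infty}^{-1}\frac{\Delta_\infty^{(n+1)}(s)\,ds}{\sqrt{-1-s}}>0 .
\]
Put $A=(R+S_0)'$. We have $A\ge{\rm const}/(h_s-h)$. If $h_s-h\to0$, this follows from (\ref{R}). Otherwise $A$ tends to the derivative at $h=0$ of the period of the cubic $U_0$, which is positive by (\ref{Tp}) with $G=1-\sigma-x$. Hence $A'=O(A^2)$. The equation $T'=0$ gives $A\sim k_1\lambda|h|^{-3/2}$, so $A'=O(\lambda^2|h|^{-3})=o(\lambda|h|^{-5/2})$. Thus $T''\sim-k_2\lambda|h|^{-5/2}<0$.

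\emph{Step 3: at most two critical points.} By Lemma~\ref{L1}, (\ref{scal}) and compactness of the parameter set $\delta=1$, we have $h_m=O(\delta)$. For the same reasons there is an $\eta>0$ such that $B''\le-\eta\delta^{-5/2}$ on $I=[h_m-\eta\delta,h_m+\eta\delta]$. For all small $\delta$ the following statements hold, since a sequence of counterexamples would contradict Step~2.
\begin{itemize}
\item At every zero of $T'$ to the left of $I$, $T''<0$.
\item At every zero of $T'$ to the right of $I$, $T''>0$.
\item If $T'$ has a zero in $I$, then $I\subset(h_0,h_s)$ and $T'''>0$ on $I$.
\end{itemize}
Also $T'>0$ on uniform neighborhoods of both ends of $(h_0,h_s)$ as $L$ varies, by (a) and (\ref{R}). It follows that $\{T'\le0\}$ is empty or an interval. There are three possibilities: $T'$ has no zero (type 0), one double zero with $T'''>0$ (type 1), or two simple zeros (type 2).

\emph{Step 4: the threshold.} A sequence of double zeros falls under (c), with $B'(H)=0$. Then $R'=-S'\sim B(h_m)$, which is of exact order $\delta^{-1/2}$. Since $h=O(\delta)$, this forces $h_s\to0$. Hence $\mu\to\frac14$, $L\to4$, $x_s\to\frac12$ and $R_1\to\sqrt2$. Near this limit
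\begin{equation}\label{hs}
h_s=\frac{L-4}{16}+O\big((L-4)^2+\delta^2\big),\qquad\partial_Lh_s\to\frac1{16}.
\end{equation}
So $\partial_LR'\sim-\sqrt2/[16(h_s-h)^2]$ is negative and of exact order $\delta^{-1}$.

On the other hand $\partial_L\beta=-2\beta/L$ and $\partial_L\kappa=-2\kappa/L$. The quantities $\partial_LU/x$, $\partial_LU'$ and $xU''$ are therefore $O(|U'|)$, and $\partial_Lx'$ is bounded. After the rescaling used in (\ref{lim}) it is also smoothly bounded near the upper limit. Hence $\partial_LS'=O(\delta^{-1/2})$, and $\partial_LT'<0$ at every double zero.

Types 0 and 2 are open conditions on $L$. We have just shown that each value of type 1 has type 0 immediately below it and type 2 immediately above it. By Theorem~\ref{T1}, $L_1$ is of type 0. At $L_{\max}$ we have $R'(h_m)=O(1)$ and $S'(h_m)\to-\infty$, so $L_{\max}$ is of type 2. There is thus exactly one value $L_*$ of type 1. This proves (i).

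The relation $\sqrt2/h_s\sim B(h_m)$, together with (\ref{par}), (\ref{scal}) and (\ref{hs}), gives (\ref{Lstar}). In particular $L_*>4$. The power $1/4$ for $c_3=0$ follows from (\ref{scal}). For $\beta=0$ and $h=0$, substitute $y=\kappa/(\mu X^3)$ in (\ref{B}). In terms of Euler's beta function $\mathrm B$,
\[
B'(0)\propto\mathrm B\big(\tfrac12,-\tfrac32\big)=0,\qquad
B(0)=\tfrac13\mu^{-3/2}\Big(\frac\mu\kappa\Big)^{1/6}\mathrm B\big(\tfrac16,-\tfrac12\big).
\]
So the maximum is at $h=0$. For $\mu=1/4$ and $\kappa=c_3/4$ it equals $\frac{16}9\sqrt\pi\,[\Gamma(1/6)/\Gamma(2/3)]\,c_3^{-1/6}$, which yields (\ref{sixth}).

\emph{Step 5: every label is tripled.} In the Schwarzschild geometry with $L>4$,
\[
T_0(0)=4\int_0^{\pi/2}\frac{d\theta}{\sqrt{x_3-x_2\sin^2\theta}},\qquad
x_{2,3}=\tfrac12\mp\sqrt{\tfrac14-\mu}.
\]
This decreases strictly from $\infty$ to $2\pi$ as $L$ increases from $4$ to $\infty$. Given $q>0$, choose $L$ with $T_0(0)=2\pi(1+q)$. For $h<0$ the function $T_0$ increases. For small $h>0$, the jump of the limit of $x'$ at $s=0$ gives $T_0(h)=T_0(0)-4\sqrt h/\mu+O(h)$. So there are $h_1<0<h_2$ at which $T_0<2\pi(1+q)$.

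Now lower $L$ slightly, so that these two inequalities persist and $T_0(0)>2\pi(1+q)$. For small deformations the rational parameter is below $q$ at $h_1$, above it at $0$, below it at $h_2$, and divergent at $h_s$. The label occurs at least three times, and by (i) exactly three times.
\end{proof}

The proof also identifies the three orbits. As the deformation is removed, one becomes a bound Schwarzschild orbit. The other two become scattering orbits, which the attractive terms had turned back at a large apastron. The range of tripled labels therefore keeps a finite width in this limit, although two of the apastra recede to infinity.

\section{Kludge Gravitational Radiation and Recovery of the Weyl Parameters}\label{S4}

The spectral lines of a periodic orbit lie at integer combinations of its radial frequency $\Omega_r$ and of $\Omega_\phi=(1+q)\Omega_r$. For $q>0$, a Schwarzschild orbit with the same label and a suitably chosen mass has the same two frequencies. A phase drift between waveforms of equal label and equal mass can therefore be removed by a change of mass. We now show that the full waveform cannot be matched by any change of parameters.

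We use the quadrupole kludge of \cite{Babak,GCH}, namely $h_{ij}=(2m/D_L)\,\partial_t^2(x_ix_j)$ with $\mathbf x=r(\cos\phi,\sin\phi,0)$. Let $\iota$ be the inclination, $\zeta$ the longitude of pericenter, and $\psi=\phi+\zeta$. Projection on the detector frame gives
\begin{equation}\label{wave}
h_+\pm ih_\times=\frac m{D_L}\,\partial_t^2\big(\mathcal Z_\pm^2\big),\qquad
\mathcal Z_\pm=r\,(\cos\psi\pm i\cos\iota\,\sin\psi).
\end{equation}

\begin{theorem}\label{T3}
Consider a noncircular bound orbit of a black hole with $(\alpha,c_3)\in\mathcal P$. Consider also any bound orbit of any metric (\ref{metric}), marked by a tilde. Suppose that neither is seen edge-on, and that on some time interval $\tilde h_++i\tilde h_\times$ is a nonzero complex constant times $h_++ih_\times$. Then
\[
(\tilde M,\tilde\alpha,\tilde c_3,\tilde E,\tilde L)=(M,\alpha,c_3,E,L).
\]
\end{theorem}

The free constant accounts for unknown distances, secondary masses and polarization angles. The two inclinations need not be known or equal.

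\begin{proof}
Both motions are analytic and bounded for all real $t$. Integrating (\ref{wave}) twice therefore gives
\begin{equation}\label{ZZ}
\tilde{\mathcal Z}_+^2=K\mathcal Z_+^2+C,\qquad
\tilde{\mathcal Z}_-^2=\bar K\mathcal Z_-^2+\bar C,
\end{equation}
with constants $K\ne0$ and $C$. By (\ref{first}), each orbit satisfies
\begin{equation}\label{vel}
(\partial_tr)^2=\frac{f^2(E^2-V_{\rm eff})}{E^2},\qquad r^2\partial_t\psi=\frac LE\,f ,
\end{equation}
with its own parameters.

We take the radius $r$ of the first orbit as the independent variable, and continue (\ref{ZZ}) and (\ref{vel}) analytically to $r=0$. The path follows the real axis, with small detours around the isolated zeros and branch points of the functions involved. To the right of $x_2$ the function $h-U$ has exactly one zero $x_3$, and it is negative only on $(x_2,x_3)$. Hence $\psi$ acquires a nonzero imaginary part, and as $r\to0$
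\begin{equation}\label{psi}
\psi=\psi_0+\psi_1\sqrt r+O(r^{3/2}),\qquad\psi_0\notin\mathbb R,\quad\psi_1\ne0 .
\end{equation}
By (\ref{vel}), $r\,\partial_tr$ is of exact order $r^{-3/2}$, while $r^2\partial_t\psi=O(r^{-1})$. The two numbers $\cos\psi_0\pm i\cos\iota\sin\psi_0$ cannot both vanish. So $\mathcal Z_\pm\to0$, and at least one of $\partial_t(\mathcal Z_\pm^2)$ diverges.

Suppose that $C\ne0$. Then $(\tilde{\mathcal Z}_+,\tilde{\mathcal Z}_-)$ tends to $(Z_0,\bar Z_0)$ or to $(Z_0,-\bar Z_0)$, with $Z_0^2=C$. The quantity
\[
\tilde r^2=\frac{(\tilde{\mathcal Z}_++\tilde{\mathcal Z}_-)^2}4-\frac{(\tilde{\mathcal Z}_+-\tilde{\mathcal Z}_-)^2}{4\cos^2\tilde\iota}
\]
has a positive limit in the first case and a negative limit in the second. Thus $\tilde r$ has a finite nonzero limit. By (\ref{vel}) both $\partial_t(\tilde{\mathcal Z}_\pm^2)$ then stay bounded, which contradicts (\ref{ZZ}). Hence $C=0$.

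The two planar orbits are now related by a constant invertible real matrix. Their areal velocities are proportional, so $\tilde f(\tilde r)$ is a nonzero constant times $f(r)$. Also
\[
\tilde r^2/r^2=a_0+a_1\cos(2\psi-a_2),
\]
with real constants $a_j$. In particular $\tilde r\to0$ along our path. Since $1/\tilde f=-\tilde r/(2\tilde M)+O(\tilde r^2)$ is locally invertible, $\tilde r/r$ is holomorphic at $r=0$. By (\ref{psi}), the coefficient of $\sqrt r$ in its square is $-2a_1\psi_1\sin(2\psi_0-a_2)$. The sine is nonzero because $\psi_0$ is not real, so $a_1=0$. Therefore $\tilde r=\lambda r$ for a constant $\lambda>0$. Both angles increase with time, so $\tilde\psi-\psi$ is constant.

With $u=1/r$, each orbit obeys
\[
\Big(\frac{du}{d\psi}\Big)^2=2Mu^3-\alpha u^2+\Big(\frac{2M}{L^2}-\gamma\Big)u+\frac{E^2-\alpha}{L^2}-k-\frac\gamma{L^2u}-\frac k{L^2u^2}.
\]
We insert $\tilde u=u/\lambda$ in the second equation. Since $u$ is not constant, we may compare the coefficients of $u^3$, $u^2$, $u$, $u^{-2}$ and $u^0$. In this order they give $\tilde M=\lambda M$, $\tilde\alpha=\alpha$, $\tilde L=\lambda L$, $\tilde c_3=c_3$ and $\tilde E=E$. Then (\ref{vel}) gives $\partial_t\tilde\psi=\lambda^{-1}\partial_t\psi$, and so $\lambda=1$.
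\end{proof}

An unknown redshift acts as a common rescaling of $M$ and $L$. It leaves $\alpha$, $c_3$, $E$ and $L/M$ determined. Within the kludge model, no Schwarzschild source therefore reproduces the signal of a noncircular orbit with $(\alpha,c_3)\in\mathcal P\setminus\{(1,0)\}$. The three orbits of Theorem~\ref{T2} share $L$ and $(z,w,v)$ but differ in energy, so their waveforms are also different from one another.

\section{Concluding Remarks}\label{S5}

We have counted the periodic orbits of the WGG black hole at fixed angular momentum. In the range $\mathcal P$, the periodic table has the Schwarzschild structure for $(4-\alpha^2)L^2\le48M^2$. For attractive corrections this includes the whole interval $L_{\rm ISCO}<L\le L_{\rm MBO}$, so the equation for the energy solved numerically in \cite{GCH} has a unique root for every label above $q_c$.

At larger angular momentum the number of orbits per label changes. For small attractive corrections this happens at a single threshold $L_*$, whose distance from $4M$ is a sixth or a fourth root of the deformation. Above it a label is carried by up to three orbits, and every positive label is tripled for some $L$. For $\alpha=1$ triple degeneracy was also established on the explicit range $0<c_3<(4/375)^2$. Although the label may fail to identify the orbit, the quadrupole waveform identifies both the orbit and the black hole.

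Two limitations should be kept in mind. Theorem~\ref{T2} concerns a bounded range of $L$, and gives no numerical value for the allowed size of the deformation. Whether the bound of three holds throughout $\mathcal C$ and for all $L$ remains open. Theorem~\ref{T3} is an exact statement about noise-free kludge waveforms without radiation reaction. Estimating the accuracy with which a detector could measure $\alpha$ and $c_3$ would require relativistic waveforms of the WGG theory and a model of the noise.

\section*{Data Availability Statement}
This work is analytical, and no data were produced or used.

\end{document}
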